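\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cOtilde}{\tilde{\cO}}
\newcommand{\Vor}{\textsf{Vor}}
\newcommand{\nxt}{\textsf{next}}

\title{Exact Distance Oracles for Minor-Free Graphs with a Failing Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact distance oracles for weighted directed graphs that exclude a fixed minor, when a vertex may fail. A query names vertices $u$, $v$ and $x$, and asks for the distance from $u$ to $v$ once $x$ is removed. For an $n$-vertex graph we give an oracle of size $\cO(n^{3/2}\log^3 n)$ with worst-case query time $\cO(\log^6 n)$.

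Charalampopoulos, Mozes and Tebeka asked whether planar graphs admit such an oracle with $o(n^2)$ space and polylogarithmic query time. Our result shows that every proper minor-closed class does. For weighted $K_h$-minor-free graphs, the best previous space bound for polylogarithmic queries was $\cO(n^{2-1/(4h-1)})$ even without failures [Karczmarz and Zheng, SODA 2025].

The oracle has two ingredients. The first is a point location structure for additively weighted Voronoi diagrams in minor-free graphs. The second is a way to locate a vertex in the diagram that results from a failure by consulting a few diagrams fixed in advance.
\end{abstract}

\section{Introduction}

A \emph{distance oracle} is a representation of a graph from which the distance between two given vertices can be read quickly. A table of all distances gives constant query time in quadratic space. For structured graphs one hopes to keep queries nearly as fast while storing far less.

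Networks are also subject to failures, and a table of distances says little about what happens when a junction closes. In the basic version of this problem, a query specifies a source $u$, a target $v$ and one failed vertex $x$. There are now $n^3$ queries, yet $\cOtilde(n^2)$ space is enough to answer each in constant time in any graph~\cite{DTCR,BK}.\footnote{Factors polylogarithmic in $n$ are suppressed by $\cOtilde(\cdot)$.} Charalampopoulos, Mozes and Tebeka~\cite{CMT} end their study of planar graphs by asking whether $o(n^2)$ space can be combined with $\cOtilde(1)$ query time, even for one failure.

We answer this question for all directed graphs whose underlying undirected graph has no $K_h$ minor, where $h\ge 4$ is any constant. These include planar graphs, graphs of bounded genus, and such graphs with a bounded number of arbitrarily connected extra vertices. Subdividing edges does not create a $K_h$ minor, so the result also covers the failure of an edge.

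\subsection{Related Work}

\paragraph{General Graphs.}
The oracle of Demetrescu et al.~\cite{DTCR} handles one failure in $\cO(n^2\log n)$ space and constant time, and Bernstein and Karger~\cite{BK} gave a faster construction. Duan and Pettie~\cite{DP} handle two failures in $\cOtilde(n^2)$ space and $\cO(\log n)$ time.

\paragraph{Planar Graphs.}
Following Cabello's work on the diameter~\cite{Cab}, Voronoi diagrams led to failure-free oracles with polylogarithmic query time and space $\cO(n^{5/3})$~\cite{CDW}, then $\cO(n^{3/2})$~\cite{GMWW}, and finally $n^{1+o(1)}$~\cite{JACM}. Mozes and Prigan~\cite{MP} build the last of these in $n^{1+o(1)}$ time.

For one failure and query time $\cOtilde(q)$ with $q\le\sqrt n$, Baswana et al.~\cite{BLM} use space $\cOtilde(n^2/q)$, and Charalampopoulos et al.~\cite{CMT} use $n^{2+o(1)}/q^2$. Neither bound is truly subquadratic for polylogarithmic $q$. Near-linear space with polylogarithmic queries is known when the source is fixed~\cite{BLM}, for reachability~\cite{IKP}, and for $(1+\epsilon)$-approximate distances~\cite{BCGMW}.

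\paragraph{Minor-Free Graphs.}
Planar point location decides whether a vertex lies to the left or to the right of a shortest path, a test that is unavailable without an embedding. Work on minor-free graphs has therefore relied on VC dimension. Le and Wulff-Nilsen~\cite{LW} obtained subquadratic oracles for unweighted graphs in this way. For real weights, Karczmarz and Zheng~\cite{KZ} achieved space $\cO(n^{2-1/(4h-1)})$ and query time $\cO(\log n)$. These oracles do not support failures.

\subsection{Our Results and Techniques}

For weighted directed $K_h$-minor-free graphs we prove the following.
\begin{enumerate}
\item There is an oracle of size $\cO(n^{3/2}\log^3 n)$ that reports exact distances subject to one vertex failure in $\cO(\log^6 n)$ time. Only the hidden constants depend on $h$. This is our main result; see Theorem~\ref{thm:main}.
\item Once $\cO(n)$ words are stored for each potential site, any additively weighted Voronoi diagram with $m$ sites can be kept in $\cO(m)$ further words, with point location in $\cO(\log^2 n)$ time. The sites may lie anywhere in the graph. See Theorem~\ref{thm:vor}.
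\item For any constant number $k$ of failures and any $r\in[1,n]$, there is an oracle of size $\cOtilde(n^{k+1/2}/r^{k-1})$ with query time $\cOtilde(r)$. See Corollary~\ref{cor:tradeoff}.
\end{enumerate}

We start from the layout of Gawrychowski et al.~\cite{GMWW}. The graph is divided recursively by separators. A source stores Voronoi diagrams for a few pieces, with its distances to their boundaries as additive weights. Locating the target in one of them reveals the last boundary vertex of the shortest path. There are two obstacles to using this layout.

The first is point location. We replace the left/right test by an improvement step. If the target is not in the cell of a site $s$, then the shortest path from $s$ to the target leaves that cell, and the cell it enters belongs to a better site. In a graph of bounded degree we cut the cells into subtrees, each adjacent to a constant number of other cells. The excluded minor forces the number of subtrees to be linear in the number of sites. The structure theorem of Robertson and Seymour is needed only to deal with vertices of high degree. The improvement steps are run on nested random samples, as in the Delaunay hierarchy of Devillers~\cite{Dev}. Karczmarz and Zheng~\cite{KZ} also search by moving to better and better sites, which they find through VC set systems. See Section~\ref{sec:vor}.

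The second obstacle is that the additive weights depend on the failed vertex, and we cannot afford a diagram for every source and every failure. However, the weights do not have to be correct. It suffices that, up to a common shift, they overestimate the true weights and are exact at the optimal site. We store a small family of diagrams such that, for each query, one of $\cO(\log^2 n)$ easily identified members has this property. The family is indexed by ranges of sites in the preorder of a shortest path tree, and by \emph{pivots} on the way to the failure. The idea that a replacement path either visits a designated vertex or avoids an entire subpath comes from~\cite{DTCR,BK}. We place the pivots on separators, which keeps the number of stored pairs at $\cO(n^{3/2})$. See Sections~\ref{sec:pivots} and~\ref{sec:oracle}.

\section{Preliminaries}\label{sec:prel}

Let $G=(V,E)$ be a directed graph with $n$ vertices, real edge lengths and no negative cycle. Minors, degrees and adjacency refer to the underlying simple undirected graph, which has no $K_h$ minor. There is an integer $\alpha=\alpha(h)$ such that every $K_h$-minor-free simple graph on $N$ vertices has at most $\alpha N$ edges~\cite{Mad}. A word holds an $\cO(\log n)$-bit integer or a real number, and reals are only added, subtracted and compared. Tables use perfect hashing~\cite{FKS}, so a lookup takes constant worst-case time.

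We write $d(u,v)$ for the distance in $G$. For a vertex, vertex set or path $X$, we write $d(u,v,X)$ for the distance after the vertices of $X$ are deleted; it is $\infty$ if $u$ or $v$ is deleted.

\paragraph{Unique shortest paths.}
We first make the lengths non-negative by vertex potentials. We allow lengths to be tuples of constant size, compared lexicographically, and append to each edge length a random integer from $[1,2n^2|E|]$. By the isolation lemma~\cite{MVV}, with probability at least $1/2$ all shortest paths in $G$ are then unique. We check this and resample if necessary. All lengths are now positive, and original distances can be recovered in constant time.

Let $\pi(u,v)$ be the shortest $u$-to-$v$ path and $T_u$ the shortest path tree from $u$. A vertex counts as its own ancestor and descendant. If $v$ is reachable from $u$, then $x\in\pi(u,v)$ exactly when $d(u,x)+d(x,v)=d(u,v)$. Uniqueness also gives the following.

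\begin{fact}\label{fact:unique}
Let $\rho$ be a shortest path in $G\setminus\{x\}$ that visits $y$ and then $z$. If $x\notin\pi(y,z)$, then the subpath of $\rho$ from $y$ to $z$ is $\pi(y,z)$.
\end{fact}

\paragraph{Separators and recursive decompositions.}
Our \emph{pieces} are vertex sets, arranged in a tree with root $V$. By the separator theorem of Alon, Seymour and Thomas~\cite{AST}, a piece $P$ can be partitioned in polynomial time into a \emph{separator} of size $\cO(\sqrt{|P|})$ and at most two child pieces. Each child has at most $2|P|/3$ vertices, and no edge joins the two children. The tree has depth $\cO(\log n)$, and every vertex lies in exactly one separator. Each vertex stores the list of pieces that contain it.

Let $Z(P)$ be the union of the separators of $P$ and of its ancestors, so that $|Z(P)|=\cO(\sqrt n)$. For $x$ in the separator of $P$, put $Z_x=Z(P)$. The \emph{boundary} $\partial P$ consists of the vertices outside $P$ that have a neighbour in $P$. If $W$ is the parent of $P$, then
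\begin{equation}\label{eq:incl}
\partial P\subseteq Z(W)\subseteq Z_x\subseteq W\cup Z(W)\qquad\text{for every }x\in W.
\end{equation}

Vertices $a$ and $b$ are \emph{related} if $a\in Z_b$ or $b\in Z_a$. There are $\cO(n^{3/2})$ related pairs, and any two vertices of one set $Z_x$ are related. Two unrelated vertices lie in different children of the smallest piece that contains both. For a piece $P$ with parent $W$, a pair $(a,P)$ is \emph{admissible} if $a\in W\cup Z(W)$.

\begin{proposition}\label{prop:sum}
The sum of $|\partial P|$ over all admissible pairs $(a,P)$ is $\cO(n^{3/2}\log n)$.
\end{proposition}
\begin{proof}
Pieces of equal depth are disjoint, and $|\partial P|$ is at most the sum of the degrees in $P$. Hence $\sum_P|P|$ and $\sum_P|\partial P|$ are both $\cO(n\log n)$. A piece $P$ with parent $W$ contributes at most $(|W|+|Z(W)|)\,|\partial P|=\cO(\sqrt n\,(|W|+|\partial P|))$, and $W$ has at most two children.
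\end{proof}

Let $H_P$ be the graph on $P\cup\partial P$ formed by the edges whose head is in $P$, and let $d_P$ be its distance function. Suppose that $v\in P$ and $x\notin P$. Splitting a path at its last vertex outside $P$ shows that the shortest $u$-to-$v$ walk that avoids $x$ and is not contained in $P$ has length
\begin{equation}\label{eq:last}
\min_{q\in\partial P}\ \big(d(u,q,x)+d_P(q,v)\big).
\end{equation}
The same holds without a failure.

\paragraph{The structure of minor-free graphs.}
A graph is \emph{$\kappa$-almost embeddable} if it is a union $\Gamma_0\cup\Gamma_1\cup\dots\cup\Gamma_p$, with $p\le\kappa$, such that:
\begin{itemize}
\item $\Gamma_0$ is embedded in a surface of Euler genus at most $\kappa$, and the \emph{vortices} $\Gamma_1,\dots,\Gamma_p$ are pairwise vertex-disjoint;
\item there are disjoint closed discs, one for each vortex, whose interiors avoid $\Gamma_0$, and the boundary of the $i$-th disc meets $\Gamma_0$ exactly in the vertices common to $\Gamma_0$ and $\Gamma_i$;
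\item if these vertices are $z_1,\dots,z_b$ in order around the disc, then $\Gamma_i$ has a path decomposition $(B_1,\dots,B_b)$ of width at most $\kappa$ with $z_j\in B_j$.
\end{itemize}
In a tree decomposition, the \emph{adhesion set} of a tree edge is the intersection of its two bags. The \emph{torso} of a node is the subgraph induced by its bag, with each incident adhesion set made into a clique.

\begin{theorem}[\cite{RS,DHK}]\label{thm:RS}
For every $h$ there is a $\kappa$ with the following property. Every $K_h$-minor-free graph has a tree decomposition with adhesion sets of size at most $\kappa$, in which each torso becomes $\kappa$-almost embeddable after at most $\kappa$ vertices, its \emph{apices}, are deleted. This structure can be computed in polynomial time.
\end{theorem}

Contracting a tree edge whose bags are nested adds no edge to the torso of the larger bag. We may therefore assume that a graph on $N$ vertices has at most $N$ bags, of total size at most $(\kappa+1)N$.

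\begin{theorem}[\cite{JW}]\label{thm:JW}
For every $\kappa$ there is an $h'$ such that no $\kappa$-almost embeddable graph has a $K_{h'}$ minor.
\end{theorem}

\section{Point Location in Minor-Free Graphs}\label{sec:vor}

Let $H$ be a directed graph on $N$ vertices with non-negative lengths, and let $S\subseteq V(H)$ be non-empty. Shortest paths in $H$ need not be unique. A \emph{diagram} is a set $S'\subseteq S$ of \emph{sites} with a weight $\omega(s)$ for each site. Sites of infinite weight are discarded. A \emph{point location query} gives a vertex $v$ and asks for a site $s\in S'$ minimizing $\omega(s)+d_H(s,v)$. We call such a site \emph{optimal} for $v$. If no site reaches $v$, any answer is allowed.

\begin{theorem}\label{thm:vor}
If $H$ is $K_h$-minor-free, there is a shared data structure of size $\cO(N|S|)$ with the following property. Every diagram with $m$ sites from $S$ can be stored in $\cO(m)$ additional words so that point location takes $\cO(\log^2N)$ worst-case time. All structures can be built in expected polynomial time.
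\end{theorem}

\subsection{Graphs of Bounded Degree}

Assume for now that $H$ has bounded degree. Add all missing reverse edges, and join the components in a chain by bridges directed both ways. The new edges get a symbolically infinite length, that is, a unit in a new leading coordinate. This changes no finite distance and creates no $K_h$ minor. So we may assume that $H$ is strongly connected, with maximum degree $\Delta=\cO(1)$.

For each $s\in S$, the shared structure holds a shortest path tree $T^H_s$, with the distance and the preorder interval of every vertex.

Fix a diagram. We say that $s'$ \emph{beats} $s$ at $v$ if $\omega(s')+d_H(s',v)<\omega(s)+d_H(s,v)$, or if these values are equal and $s'$ has the smaller index. The \emph{cell} $\Vor(s)$ is the set of vertices at which no site beats $s$. The triangle inequality gives the following.
\begin{quote}
$(\ast)$\quad If $s'$ beats $s$ at $w$, then it beats $s$ at every descendant of $w$ in $T^H_s$.
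\end{quote}
In particular, a non-empty cell $\Vor(s)$ is a subtree of $T^H_s$ that contains the root.

\begin{lemma}\label{lem:improve}
A diagram with $m$ sites can be stored in $\cO(m)$ words so that, given a site $s$ and a vertex $v$, in $\cO(\log N)$ time we either confirm that $v\in\Vor(s)$ or find a site that beats $s$ at $v$.
\end{lemma}
\begin{proof}
If $\Vor(s)$ is empty, we store a site that beats $s$ at the vertex $s$. By $(\ast)$, it beats $s$ everywhere.

Let $\lambda=8\alpha$. We partition each non-empty cell $\Vor(s)$ into subtrees, called \emph{clusters}, working from the leaves up. At a vertex $w$, take the union of $\{w\}$ and the sets passed up by its children in the cell. If this set is adjacent to at least $\lambda$ other cells, or if $w=s$, it becomes a cluster rooted at $w$. Otherwise it is passed to the parent of $w$. A cluster is thus adjacent to at most $\Delta+\Delta(\lambda-1)=\cO(1)$ other cells. We store its root and the sites of these cells.

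\emph{Space.}
Call a cluster \emph{full} if it is adjacent to at least $\lambda$ other cells, and let $M$ be the number of full clusters. At most $m$ clusters are not full. Colour each cell red or blue, independently and uniformly. The blue cells and the full clusters inside red cells are disjoint connected sets. Contract each of them and delete everything else. The result is a minor of $H$ with at most $M+m$ vertices.

Each pair consisting of a full cluster and an adjacent other cell gives an edge of this minor with probability $1/4$, and distinct pairs give distinct edges. Taking expectations, $\lambda M/4\le\alpha(M+m)$, and so $M\le m$.

\emph{Query.}
Find the deepest cluster root of $\Vor(s)$ that is an ancestor of $v$ in $T^H_s$. This is one binary search among the endpoints of the preorder intervals of these roots. The cluster found contains the last vertex of $\Vor(s)$ on the tree path from $s$ to $v$.

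If $v\notin\Vor(s)$, the next vertex $w$ of this path lies in the cell of a site $s'$ stored with the cluster. This site beats $s$ at $w$, and hence at $v$. We therefore compare $s$ at $v$ with the $\cO(1)$ stored sites. If none beats it, then $v\in\Vor(s)$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Theorem~\ref{thm:vor} holds for graphs of bounded degree.
\end{lemma}
\begin{proof}
Let $S_0$ be the set of sites and $L=\lceil\log_2 m\rceil$. For $i<L$, let $S_{i+1}$ be a uniformly random subset of $S_i$ of size $\lceil|S_i|/2\rceil$, so that $|S_L|=1$. Apply Lemma~\ref{lem:improve} to each $S_i$ with the given weights. The total space is $\cO(m)$.

To locate $v$, start with the site in $S_L$. For $i=L-1,\dots,0$, apply improvement steps in $S_i$ until the best site of $S_i$ at $v$ is reached. The number of improvements in $S_i$ is at most the number $Y_i$ of its sites that beat the best site of $S_{i+1}$ at $v$.

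If $Y_i\ge j$, then the $j$ best sites of $S_i$ are all missing from $S_{i+1}$. Given $S_0,\dots,S_i$, this has probability at most $2^{-j}$. The conditional expectation of $(3/2)^{Y_i}$ is therefore at most $1+\frac13\sum_{j\ge1}(3/4)^j=2$. By Markov's inequality,
\[
\Pr\Big[\textstyle\sum_i Y_i\ge y\Big]\le 2^L(2/3)^y,
\]
which is at most $1/(2N)$ for some $y=\cO(\log N)$. With probability at least $1/2$, then, every vertex is located in $\cO(\log N)$ steps. We test this during preprocessing and resample until it holds.
\end{proof}

\subsection{Vertices of High Degree}

\begin{lemma}\label{lem:almost}
For every constant $\kappa$, Theorem~\ref{thm:vor} holds for $\kappa$-almost embeddable graphs.
\end{lemma}
\begin{proof}
We replace each vertex by a tree whose edges have length zero in both directions. Each original edge becomes an edge between the two corresponding trees, with its directions and lengths unchanged. This preserves distances.

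First consider a vortex with bags $B_1,\dots,B_b$. Create a copy $w^j$ for each $w\in B_j$, and join $w^j$ to $w^{j+1}$ when both exist. Place each vortex edge $ww'$ between $w^j$ and $w'^j$, for one bag $B_j$ that contains both ends. The copy $z_j^j$ takes the place of $z_j$ in $\Gamma_0$. Let the $j$-th new bag consist of the copies with superscript $j$ or $j+1$. These bags form a path decomposition of width at most $2\kappa+1$.

Next, replace each vertex of $\Gamma_0$ by a path drawn in a small neighbourhood of it, with one vertex for each incident edge of $\Gamma_0$, in the order of the embedding. For a vertex on the boundary of a disc, keep that vertex as one end of the path and draw the rest outside the disc. Isolated vertices of $\Gamma_0$ are left alone.

The resulting graph has $\cO(N)$ vertices and maximum degree at most $\kappa+3$, and it is $(2\kappa+1)$-almost embeddable. It excludes a fixed minor by Theorem~\ref{thm:JW}, so Lemma~\ref{lem:bounded} applies.
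\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vor}]
Root the tree decomposition of Theorem~\ref{thm:RS}. For a node $\tau$, let $B_\tau$ be its bag and $A_\tau$ its set of apices. For each vertex $v$, fix a node $\tau(v)$ whose bag contains $v$.

Let $H_\tau$ be the torso of $\tau$, where each edge $ab$ is directed both ways with lengths $d_H(a,b)$ and $d_H(b,a)$, and infinite edges are omitted. Consecutive vertices of $B_\tau$ on a path of $H$ are adjacent in the torso. So $H_\tau$ has the same distances as $H$ on $B_\tau$.

For $s\in S$, define its set of \emph{portals} at $\tau$ to be $\{s\}$ if $\tau=\tau(s)$. Otherwise it is the adhesion set of the first tree edge on the way from $\tau$ to $\tau(s)$. Every path from $s$ to $B_\tau$ contains one of these portals.

\emph{Shared structure.}
Store $d_H(s,v)$ for all $s\in S$ and all $v$. Store the decomposition tree, with preorder intervals and with the children of each node sorted in preorder. For each $\tau$, build the shared structure of Lemma~\ref{lem:almost} for $H_\tau\setminus A_\tau$, taking as potential sites the non-apex portals of all $s\in S$. There are $\cO(|S|)$ of these, so the total size is $\cO(\sum_\tau|B_\tau||S|)=\cO(N|S|)$.

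\emph{Storing a diagram.}
Let $D(v)=\min_{s\in S'}(\omega(s)+d_H(s,v))$. If $D(p)+d_H(p,v)=D(v)<\infty$, then every site optimal for $p$ is optimal for $v$.

Mark the root, the nodes $\tau(s)$ for $s\in S'$, and their lowest common ancestors. This marks $\cO(m)$ nodes. For a marked node $\tau$, let $\Pi_\tau$ be the set of portals at $\tau$ of all sites in $S'$. It consists of the sites with $\tau(s)=\tau$, and of at most one adhesion set for each edge at $\tau$ in the subtree spanned by the marked nodes. Hence $\sum_\tau|\Pi_\tau|=\cO(m)$.

For each marked $\tau$, store an optimal site for every vertex of $\Pi_\tau\cup A_\tau$. Also store a \emph{local} diagram in $H_\tau\setminus A_\tau$, with sites $\Pi_\tau\setminus A_\tau$ and weights $D(\cdot)$. This takes $\cO(m)$ words in total.

\emph{Locating a vertex of a marked bag.}
Let $\tau$ be marked, and let $v\in B_\tau$ with $D(v)<\infty$. Some $p\in\Pi_\tau$ satisfies $D(v)=D(p)+d_{H_\tau}(p,v)$. If a shortest $p$-to-$v$ path in $H_\tau$ contains an apex, the site stored for that apex is optimal for $v$. Otherwise, locating $v$ in the local diagram returns a portal $p'$ with $D(p')+d_H(p',v)\le D(v)$, and the site stored for $p'$ is optimal for $v$. This gives $\cO(1)$ candidates, which we compare using the shared distances.

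\emph{Locating any other vertex.}
Suppose $\tau(v)$ is unmarked, and consider its component in the tree after the marked nodes are deleted. The marked nodes are closed under lowest common ancestors, so at most two tree edges leave this component. One joins the nearest marked ancestor of $\tau(v)$ to its child $\nu$ in the direction of $\tau(v)$. The other, if it exists, joins the first marked descendant of $\nu$ in preorder to its parent. Both are found by binary search.

Every path from a site to $v$ meets one of the two adhesion sets. These sets have at most $2\kappa$ vertices in all, each in a marked bag. We locate these vertices, and return whichever of the resulting sites is best at $v$.
\end{proof}

\subsection{A Failure-Free Oracle}

We return to $G$. For every piece $P$ with non-empty boundary, we build the shared structure of Theorem~\ref{thm:vor} for $H_P$ and $\partial P$; it includes the distances $d_P(q,\cdot)$ for $q\in\partial P$. Every vertex of $H_P$ forms an admissible pair with $P$, so these structures take $\cO(n^{3/2}\log n)$ space by Proposition~\ref{prop:sum}.

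\begin{corollary}\label{cor:static}
There is a data structure of size $\cO(n^{3/2}\log n)$ that, given $u\ne v$, returns $d(u,v)$ and the second vertex of $\pi(u,v)$, if this path exists, in $\cO(\log^2n)$ time.
\end{corollary}
\begin{proof}
Store the answers for related pairs. For each admissible pair $(u,P)$, store the diagram in $H_P$ with sites $\partial P$ and weights $d(u,\cdot)$, and with each site $q\ne u$ the second vertex of $\pi(u,q)$.

If $u$ and $v$ are unrelated, then $v$ lies in a piece $P$ whose sibling contains $u$. Locating $v$ in the diagram of $(u,P)$ returns the last vertex $q$ of $\pi(u,v)$ outside $P$. We have $q\neq u$ and $d(u,v)=d(u,q)+d_P(q,v)$.
\end{proof}

\section{Queries Between Separator Vertices}\label{sec:pivots}

In this section we answer the queries $(u,v,x)$ with $u,v\in Z_x$. The pivots that we define for this purpose are used again for general queries.

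\subsection{Pivots}

We refine the tree of pieces into a tree of \emph{blocks}. The children of a piece are its child pieces and its separator. A separator is then halved repeatedly, down to single vertices. This tree has depth $\cO(\log n)$, and each block has at most three children.

\begin{definition}
Let $x\ne a$ be reachable from $a$, and let $a'$ be the second vertex of $\pi(a,x)$. If $a'=x$, put $\nxt(a,x)=x$. Otherwise, let $C$ be the highest block that contains $x$ but neither $a$ nor $a'$, and let $f$ be the first vertex of $\pi(a,x)$ in $C$. If $C$ is a piece, $\nxt(a,x)$ is the predecessor of $f$ on $\pi(a,x)$. If not, it is $f$.

The \emph{pivots} from $a$ to $x$ are $a_0=a$ and $a_{i+1}=\nxt(a_i,x)$, ending with $x$. For $b$ reachable from $a$, let
\[
M(a,b)=\{\nxt(a,x): x\in\pi(a,b),\ x\neq a\}.
\]
\end{definition}

\begin{lemma}\label{lem:pivots}
\begin{enumerate}[(a)]
\item The pivots from $a$ to $x$ occur in order on $\pi(a,x)$. There are $\cO(\log n)$ of them, and all except possibly $a_0$ belong to $Z_x$.
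\item $|M(a,b)|=\cO(\log n)$.
\item Using $\cO(n^{3/2}\log n)$ space, we can list the pivots from $a$ to $x$ in $\cO(\log^2n)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A step with $a'=x$ ends the sequence at $x\in Z_x$. In any other step $f\notin\{a,a'\}$, so $\nxt(a,x)$ comes strictly after $a$. If $C$ is a piece, then $\nxt(a,x)\in\partial C\subseteq Z_x$. Otherwise $\nxt(a,x)$ lies in the same separator as $x$. In both cases, either the new pivot or its successor on the path is in $C$. The following step, if it uses a block, therefore uses a proper descendant of $C$.

(b) For $x\in\pi(a,b)$, the path $\pi(a,x)$ is a prefix of $\pi(a,b)$. So $a'$ does not depend on $x$, and $\nxt(a,x)$ either equals $a'$ or is determined by $C$. The parent of $C$ contains $a$ or $a'$, which leaves $\cO(\log n)$ choices for $C$.

(c) Store $\nxt(a,x)$ for all related pairs. By (a), this covers every step except possibly the first. If $a$ and $x$ are unrelated, then $x$ lies in a piece $P$ whose sibling contains $a$. No edge joins siblings, so $a'\notin P$ and $C=P$. As in Corollary~\ref{cor:static}, one point location query gives the last vertex $q$ of $\pi(a,x)$ outside $P$. If $\pi(a,q)$ avoids $P$, then $\nxt(a,x)=q$. Otherwise $\nxt(a,x)$ is the vertex just before $\pi(a,q)$ first enters $P$. Either way it depends only on $(a,P,q)$, and we store it with the site $q$.
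\end{proof}

\begin{lemma}\label{lem:avoid}
Let $a_0,\dots,a_\ell$ be the pivots from $u$ to $x$, and let $\rho$ be a shortest path in $G\setminus\{x\}$ that starts at $u$. Then for some $i<\ell$, the path $\rho$ begins with $\pi(u,a_i)$ and is disjoint from $\pi(a_{i+1},x)$.
\end{lemma}
\begin{proof}
Take the largest $i$ with $a_i\in\rho$. Since $a_\ell=x$, we have $i<\ell$, and $\rho$ begins with $\pi(u,a_i)$ by Fact~\ref{fact:unique}. Suppose that $\rho$ contains a vertex $z$ of $\pi(a_{i+1},x)$. Then $z\ne x$, so $\pi(u,z)$ avoids $x$ and is a prefix of $\rho$. It contains $a_{i+1}$, contrary to the choice of $i$.
\end{proof}

All of this applies to the reverse graph as well, with the same pieces and blocks. We write $M^{\mathrm{rev}}$ for $M$ in the reverse graph.

\subsection{The Table}

\paragraph{Preprocessing.}
Consider each ordered pair $(a,b)$ of related vertices with $b$ reachable from $a$. For all $y\in M(a,b)$ and $y'\in M^{\mathrm{rev}}(b,a)$ such that $y$ is not after $y'$ on $\pi(a,b)$, store $d(a,b,\pi(y,y'))$.

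\paragraph{Query.}
Let $u,v\in Z_x\setminus\{x\}$. If $d(u,v)=\infty$ or $x\notin\pi(u,v)$, return $d(u,v)$. Otherwise, list the pivots $a_0,\dots,a_\ell$ from $u$ to $x$, and the pivots $b_0,\dots,b_{\ell'}$ from $v$ to $x$ in the reverse graph. Return
\begin{equation}\label{eq:table}
\min_{i<\ell,\ j<\ell'}\ \Big(d(u,a_i)+d\big(a_i,b_j,\pi(a_{i+1},b_{j+1})\big)+d(b_j,v)\Big).
\end{equation}

\begin{lemma}\label{lem:table}
Using $\cO(n^{3/2}\log^2n)$ space, we can compute $d(u,v,x)$ for $u,v\in Z_x$ in $\cO(\log^2n)$ time.
\end{lemma}
\begin{proof}
\emph{Complexity.}
The space bound follows from Lemma~\ref{lem:pivots}(b). All pivots lie in $Z_x$, so they are pairwise related. Since $x$ is an inner vertex of $\pi(a_i,b_j)$, we have $a_{i+1}\in M(a_i,b_j)$ and $b_{j+1}\in M^{\mathrm{rev}}(b_j,a_i)$. Each of the $\cO(\log^2n)$ terms of~\eqref{eq:table} thus needs three lookups.

\emph{Correctness.}
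As $x\in\pi(a_{i+1},b_{j+1})$, every finite term is the length of a walk that avoids $x$. Conversely, let $\rho$ be a shortest $u$-to-$v$ path in $G\setminus\{x\}$. Apply Lemma~\ref{lem:avoid} in both directions to obtain $i$ and $j$. Then $\rho$ begins with $\pi(u,a_i)$, ends with $\pi(b_j,v)$, and avoids $\pi(a_{i+1},b_{j+1})$. This prefix and this suffix are disjoint, since they lie on opposite sides of $x$ on $\pi(u,v)$. So the term for $(i,j)$ is at most the length of $\rho$.
\end{proof}

\section{The Oracle}\label{sec:oracle}

\paragraph{Strategy.}
If $v\notin Z_x$, then some piece $P$ contains $v$ but not $x$, and for the largest such piece $\partial P\subseteq Z_x$. We find a short list of vertices of $\partial P$, one of which attains the minimum in~\eqref{eq:last}. This replaces $v$ by a few targets in $Z_x$. Doing the same for the source leaves only queries covered by Lemma~\ref{lem:table}.

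\subsection{Finding the Last Boundary Vertex}

\paragraph{Preprocessing.}
Let $(a,P)$ be admissible. List the vertices of $\partial P$ that are reachable from $a$, in preorder of $T_a$. Build a balanced binary tree over this list, and call the sublists given by its nodes \emph{ranges}. Each vertex is in $\cO(\log n)$ ranges, and each contiguous sublist is a disjoint union of $\cO(\log n)$ ranges.

For a range $J$, let $r_J$ be the lowest common ancestor of its vertices in $T_a$. We store the following diagrams in $H_P$, all with site set $J$:
\begin{enumerate}
\item the \emph{base diagram}, with weights $d(a,\cdot)$;
\item for each $y\in M(a,r_J)$, the \emph{detour diagram for $y$}, with weights $d(a,\cdot,\pi(y,r_J))$.
\end{enumerate}
By Theorem~\ref{thm:vor} and Lemma~\ref{lem:pivots}(b), these take $\cO(|\partial P|\log^2n)$ words. By Proposition~\ref{prop:sum}, the total is $\cO(n^{3/2}\log^3n)$.

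The descendants of a vertex $x$ in $T_a$ form a contiguous part of the list. We must find this part without storing $T_a$.

\begin{lemma}\label{lem:sublist}
With $\cO(|\partial P|)$ extra words for $(a,P)$, the sublist of descendants of any vertex $x$ reachable from $a$ can be found in $\cO(\log^3n)$ time.
\end{lemma}
\begin{proof}
Assume that the list is non-empty. Let $R$ be the tree obtained from $T_a$ by keeping only $a$, the listed vertices and their lowest common ancestors. Each edge of $R$ stands for a path of $T_a$, and we label it by the second vertex of that path. Store $R$, a centroid decomposition of $R$, and the two ends of the sublist below each vertex of $R$.

We first find the lowest vertex $w$ of $R$ that is an ancestor of $x$ in $T_a$. At a centroid $c$, use Corollary~\ref{cor:static} to test whether $c\in\pi(a,x)$. If not, then $w$ is not in the subtree of $c$. If so, then either $w=c$, or $w$ is below the edge labelled by the second vertex of $\pi(c,x)$. In each case at most one component remains to be searched. After $\cO(\log n)$ steps, $w$ is the lowest ancestor of $x$ that was seen.

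If $w=x$, return the sublist of $w$. Otherwise, $x$ has a listed descendant only if it lies on the path from $w$ to a child $w'$ of $w$ in $R$. The second vertex of $\pi(w,x)$ identifies the only possible $w'$. If this child exists and $x\in\pi(a,w')$, return the sublist of $w'$. Otherwise the sublist is empty.
\end{proof}

\paragraph{Generating candidates.}
Let $(u,P)$ be admissible and $v\in P$. Let $x\ne u$ be reachable from $u$, and suppose that $x$ lies in the parent of $P$ but not in $P$. List the pivots $a_0,\dots,a_\ell$ from $u$ to $x$. By~\eqref{eq:incl} and Lemma~\ref{lem:pivots}(a), each pair $(a_i,P)$ is admissible. For every $i<\ell$ we do the following with its list.
\begin{enumerate}
\item Partition the vertices that are not descendants of $x$ in $T_{a_i}$ into $\cO(\log n)$ ranges. Locate $v$ in the base diagram of each.
\item Partition the proper descendants of $x$ into $\cO(\log n)$ ranges. For each such range $J$, locate $v$ in its base diagram and in its detour diagram for $a_{i+1}$.
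\end{enumerate}
The detour diagram in step~2 exists: $x$ is an ancestor of $r_J$, so $a_{i+1}=\nxt(a_i,x)\in M(a_i,r_J)$. The sites returned by all these queries are the \emph{candidates}.

\begin{lemma}\label{lem:candidates}
The procedure takes $\cO(\log^4n)$ time and returns $\cO(\log^2n)$ candidates. If the minimum in~\eqref{eq:last} is finite, one of the candidates attains it.
\end{lemma}
\begin{proof}
\emph{Complexity.}
Each of the $\cO(\log n)$ pivots needs one use of Lemma~\ref{lem:sublist} and $\cO(\log n)$ point location queries.

\emph{Correctness.}
Let $q^*$ attain the minimum, and let $\rho$ be a shortest $u$-to-$q^*$ path in $G\setminus\{x\}$. Take $i$ from Lemma~\ref{lem:avoid} and write $a=a_i$. The vertex $q^*$ is reachable from $a$ and differs from $x$, so it belongs to one of the ranges $J$ used for $a$.

We claim that one of the diagrams queried for $J$ has weights $\omega$ such that, for some constant $\gamma$,
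\begin{equation}\label{eq:tight}
\gamma+\omega(q)\ge d(u,q,x)\quad\text{for all }q\in J,\qquad\text{with equality for }q=q^*.
\end{equation}
This suffices, because the site $q$ returned by that diagram then satisfies
\[
d(u,q,x)+d_P(q,v)\le\gamma+\omega(q)+d_P(q,v)\le\gamma+\omega(q^*)+d_P(q^*,v)=d(u,q^*,x)+d_P(q^*,v).
\]
The algorithm does not need to know $\gamma$. We prove the claim in three cases, writing $r=r_J$.

\emph{Case 1: $J$ contains no descendant of $x$.} Take the base diagram and $\gamma=d(u,a)$. For each $q\in J$, both $\pi(u,a)$ and $\pi(a,q)$ avoid $x$, which gives the inequality. Equality holds at $q^*$ because $\rho$ visits $a$.

\emph{Case 2: $J$ consists of proper descendants of $x$, and $\rho$ visits $r$.} Then $r\ne x$, so $x$ is a proper ancestor of $r$. Take the base diagram and $\gamma=d(u,r,x)-d(a,r)$. For $q\in J$ we have $\gamma+\omega(q)=d(u,r,x)+d(r,q)$, and $\pi(r,q)$ avoids $x$. This gives the inequality. Equality holds at $q^*$ because $\rho$ visits $r$.

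\emph{Case 3: $J$ consists of proper descendants of $x$, and $\rho$ avoids $r$.} By the choice of $i$, the path $\rho$ avoids $\pi(a_{i+1},x)$. Suppose that it contains a vertex $z\ne x$ of $\pi(x,r)$. The path $\pi(z,q^*)$ runs down $T_a$ through $r$ and avoids $x$. Fact~\ref{fact:unique} then puts $r$ on $\rho$, a contradiction. So $\rho$ avoids all of $\pi(a_{i+1},r)$.

Take the detour diagram for $a_{i+1}$ and $\gamma=d(u,a)$. The deleted path $\pi(a_{i+1},r)$ contains $x$, which gives the inequality. The part of $\rho$ from $a$ to $q^*$ survives the deletion, which gives equality at $q^*$.
\end{proof}

\subsection{Answering a Query}

\paragraph{Preprocessing.}
Build all of the above for $G$ and for its reverse. In addition, build the oracle of Corollary~\ref{cor:static} for the induced subgraph $G[P]$ of every piece $P$.

\paragraph{Query.}
Given $(u,v,x)$, proceed as follows.
\begin{enumerate}
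\item If $x\in\{u,v\}$, return $\infty$. If $d(u,v)=\infty$ or $x\notin\pi(u,v)$, return $d(u,v)$.
\item If $u,v\in Z_x$, use Lemma~\ref{lem:table}.
\item For each endpoint $w\in\{u,v\}\setminus Z_x$, let $P_w$ be the largest piece that contains $w$ but not $x$. Choose an endpoint for which $P_w$ has least depth. Passing to the reverse graph if necessary, assume that it is $v$, and put $P=P_v$.
\item Generate the candidates $q\in\partial P$, and compute each $d(u,q,x)$ recursively. Return the smallest of the values $d(u,q,x)+d_P(q,v)$ and, if $u\in P$, the distance from $u$ to $v$ in $G[P]$. An empty minimum is $\infty$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Fix $h$, and let $G$ be a directed $K_h$-minor-free graph with $n$ vertices, real edge lengths and no negative cycle. There is a data structure of size $\cO(n^{3/2}\log^3n)$ that, given vertices $u$, $v$ and $x$, reports the exact distance from $u$ to $v$ in $G\setminus\{x\}$ in $\cO(\log^6n)$ worst-case time. It can be built in expected polynomial time, and its answers are always correct.
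\end{theorem}
\begin{proof}
\emph{Query correctness.}
If $w\notin Z_x$, then the piece whose separator contains $w$ does not contain $x$. So $P_w$ exists, and its parent contains $x$. Let $W$ be the parent of $P$.

We check that $(u,P)$ is admissible. If $u\in Z_x$, this follows from~\eqref{eq:incl}. Otherwise, the parent of $P_u$ contains $x$ and is at least as deep as $W$. It is therefore contained in $W$, and $u\in W$.

After step~1, $x$ is an inner vertex of $\pi(u,v)$, so Lemma~\ref{lem:candidates} applies. A shortest path in $G\setminus\{x\}$ either lies in $G[P]$ or has length~\eqref{eq:last}. Every finite value considered in step~4 is the length of a walk that avoids $x$. Hence step~4 returns $d(u,v,x)$.

\emph{Query time.}
Let $t_j$ be the time for a query with at most $j$ endpoints outside $Z_x$. By Lemma~\ref{lem:table}, $t_0=\cO(\log^2n)$. All candidates lie in $\partial P\subseteq Z_x$, so
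\[
t_j=\cO(\log^4n)+\cO(\log^2n)\cdot t_{j-1}.
\]
Thus $t_1=\cO(\log^4n)$ and $t_2=\cO(\log^6n)$.

\emph{Space complexity.}
The oracles for the graphs $G[P]$ take $\cO(\sum_P|P|^{3/2}\log n)=\cO(n^{3/2}\log^2n)$ words. The structures of Sections~\ref{sec:vor} and~\ref{sec:pivots} and of Lemma~\ref{lem:sublist} obey the same bound. The base and detour diagrams dominate, with $\cO(n^{3/2}\log^3n)$ words.

\emph{Preprocessing time.}
Both decompositions take polynomial time. Every stored distance and additive weight comes from a shortest path computation in an explicitly given graph. Each random choice succeeds with constant probability and is verified in polynomial time.
\end{proof}

\section{A Tradeoff for Multiple Failures}

Theorem~\ref{thm:main} can be combined with two devices from~\cite{CMT}: storing one oracle for each tuple of regions, and penalizing the edges that leave boundary vertices.

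\begin{corollary}\label{cor:tradeoff}
Let $G$ be as in Theorem~\ref{thm:main}. For every constant $k\ge2$ and every $r\in[1,n]$, there is a data structure of size $\cOtilde(n^{k+1/2}/r^{k-1})$ that reports $d(u,v,X)$, for any set $X$ of $k$ vertices, in $\cOtilde(r)$ time.
\end{corollary}
\begin{proof}
By~\cite{Fre,AST}, the edges of $G$ can be partitioned into $\cO(n/r)$ regions, each with $\cO(r)$ vertices, of which $\cO(\sqrt r)$ are shared with other regions. For each tuple of $k-1$ regions, let $Y$ be the set of their shared vertices. Delete the edges of these regions from $G$, and give each remaining edge with its tail in $Y$ a unit penalty in a new leading coordinate. Apply Theorem~\ref{thm:main} to the resulting graph. There are $\cO((n/r)^{k-1})$ tuples, which gives the space bound.

Given $X=\{x_1,\dots,x_k\}$, pick regions that contain $x_1,\dots,x_{k-1}$, ignoring isolated vertices. For all distinct $y,y'\in Y\cup\{u,v\}$, query their oracle with $(y,y',x_k)$. A path has no inner vertex in $Y$ exactly when it pays no penalty after its first edge. So the answer tells us whether such a path avoiding $x_k$ exists outside the regions, and gives its least length. If it exists, create an edge from $y$ to $y'$ with this length, omitting the penalty.

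The paths behind these edges have no inner vertex in $X$, because each $x_i$ with $i<k$ either is in $Y$ or has lost all its edges. Conversely, every $u$-to-$v$ path in $G\setminus X$ splits into edges of the chosen regions and paths of this kind. We therefore run Dijkstra's algorithm on the regions together with the new edges, after deleting $X$. This takes $\cO(r)$ oracle queries and $\cOtilde(r)$ further time.
\end{proof}

\section{Final Remarks}

We do not reach almost-linear space. The recursion that achieves it for failure-free planar oracles~\cite{JACM} locates the target in the complement of a small piece, and this complement may contain the failure. Lemma~\ref{lem:candidates} lets the failure change the additive weights of a diagram, but not the graph in which the diagram lives. We do not know how to remove this restriction for minor-free graphs, or how to handle two failures in them with subquadratic space and polylogarithmic query time. We have also made no attempt to optimize the preprocessing time.

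\begin{thebibliography}{99}
\small
\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.}, 1990.
\bibitem{BLM} S.~Baswana, U.~Lath and A.~S.~Mehta. Single source distance oracle for planar digraphs avoiding a failed node or link. \emph{SODA}, 2012.
\bibitem{BK} A.~Bernstein and D.~Karger. A nearly optimal oracle for avoiding failed vertices and edges. \emph{STOC}, 2009.
\bibitem{BCGMW} I.~Boneh, S.~Chechik, S.~Golan, S.~Mozes and O.~Weimann. \~Optimal fault-tolerant labeling for reachability and approximate distances in directed planar graphs. \emph{STOC}, 2025. arXiv:2503.18474.
\bibitem{Cab} S.~Cabello. Subquadratic algorithms for the diameter and the sum of pairwise distances in planar graphs. \emph{ACM Trans. Algorithms}, 2019.
\bibitem{JACM} P.~Charalampopoulos, P.~Gawrychowski, Y.~Long, S.~Mozes, S.~Pettie, O.~Weimann and C.~Wulff-Nilsen. Almost optimal exact distance oracles for planar graphs. \emph{J. ACM}, 2023.
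\bibitem{CMT} P.~Charalampopoulos, S.~Mozes and B.~Tebeka. Exact distance oracles for planar graphs with failing vertices. arXiv:1807.05968. Preliminary version in \emph{SODA}, 2019.
\bibitem{CDW} V.~Cohen-Addad, S.~Dahlgaard and C.~Wulff-Nilsen. Fast and compact exact distance oracle for planar graphs. \emph{FOCS}, 2017.
\bibitem{DHK} E.~D.~Demaine, M.~Hajiaghayi and K.~Kawarabayashi. Algorithmic graph minor theory: decomposition, approximation, and coloring. \emph{FOCS}, 2005.
\bibitem{DTCR} C.~Demetrescu, M.~Thorup, R.~A.~Chowdhury and V.~Ramachandran. Oracles for distances avoiding a failed node or link. \emph{SIAM J. Comput.}, 2008.
\bibitem{Dev} O.~Devillers. The Delaunay hierarchy. \emph{Int. J. Found. Comput. Sci.}, 2002.
\bibitem{DP} R.~Duan and S.~Pettie. Dual-failure distance and connectivity oracles. \emph{SODA}, 2009.
\bibitem{Fre} G.~N.~Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J. Comput.}, 1987.
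\bibitem{FKS} M.~L.~Fredman, J.~Koml\'os and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 1984.
\bibitem{GMWW} P.~Gawrychowski, S.~Mozes, O.~Weimann and C.~Wulff-Nilsen. Better tradeoffs for exact distance oracles in planar graphs. \emph{SODA}, 2018.
\bibitem{IKP} G.~F.~Italiano, A.~Karczmarz and N.~Parotsidis. Planar reachability under single vertex or edge failures. \emph{SODA}, 2021.
\bibitem{JW} G.~Joret and D.~R.~Wood. Complete graph minors and the graph minor structure theorem. \emph{J. Combin. Theory Ser. B}, 2013. arXiv:1105.3549.
\bibitem{KZ} A.~Karczmarz and D.~W.~Zheng. Subquadratic algorithms in minor-free digraphs: (weighted) distance oracles, decremental reachability, and more. \emph{SODA}, 2025. arXiv:2410.12003.
\bibitem{LW} H.~Le and C.~Wulff-Nilsen. VC set systems in minor-free (di)graphs and applications. \emph{SODA}, 2024.
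\bibitem{Mad} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.}, 1967.
\bibitem{MP} S.~Mozes and D.~Prigan. Distances in planar graphs are almost for free! arXiv:2603.26313, 2026.
\bibitem{MVV} K.~Mulmuley, U.~V.~Vazirani and V.~V.~Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica}, 1987.
\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B}, 2003.
\end{thebibliography}

\end{document}
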